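# A short proof of the qualitative collapse of concurrent games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clairambault proved that taking the down-closure of the positions reached by a strategy is a relative Seely functor from deterministic sequential innocent strategies to the linear Scott model. His proof of functoriality rests on a factorisation theory for cartesian morphisms and a tower-of-exponentials bound on the length of interactions. We replace both by a one-clause predicate on finite trees and two structural inductions.

## 1. Introduction

**Previous results.** Ehrhard [5, 6] proved that the Scott semantics of a simply-typed λ-term is the down-closure of its relational semantics, by building a third model of linear logic by biorthogonality. Dal Lago and Olimpieri [7] obtain a proof-relevant collapse for λ-terms from a confluent, strongly normalising rewriting system.

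Clairambault [1, Theorem 6.14] proved the collapse for strategies, definable or not, and deduced Ehrhard's result [1, Theorem 6.16]. To my knowledge his is the only proof for strategies. The difficulty is to synchronise two strategies whose positions agree only up to duplication and erasure. His solution has three stages:

1. unique-witness, lifting and factorisation lemmas for cartesian morphisms [1, §5.3];
2. a translation of interactions into visible pointer structures, bounded by the main theorem of [3], together with a bound on branching [1, §6.2];
3. the analysis of a maximal partial synchronisation [1, §6.3].

**What is new.** We prove the same theorem, with arbitrary colours and all the linear, additive and exponential structure, using none of these stages. Section 3 replaces them. It treats one strategy at a time and never runs an interaction, so it needs no termination theorem.

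The method is reducibility in the style of Tait [8] and Krivine [9]. Relating relational and Scott semantics by realizability is Ehrhard's idea, and reading states of strategies as resource terms follows Tsukada and Ong [10]. The new point is that reducibility can be proved by induction on a single finite configuration of an arbitrary strategy.

We use no result first proved in [1]. We import only the construction of the category of games [2, 4], recalled below, which matches positions only by bijections. We do not recover the uniqueness and size bound for synchronisations in [1], which are not part of the theorem.

Our statement makes explicit two conditions that [1] uses tacitly, (S4) and regularity. Section 5 shows that the theorem is false without either one, and that all the constructions of the model preserve both.

## 2. Setting and statement

### Trees and forests

Fix a set $\mathcal C$ of colours. A *tag* is a pair of a label and a colour. A *tree* $\ell(\mu)$ consists of a tag $\ell$ and a forest $\mu$, and a *forest* is a finite multiset of trees. We write $\mu\subseteq V$ if every member of $\mu$ lies in the set $V$.

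Define a preorder $\le$ and relations $\to^+,\to^-$ recursively. On trees, related trees have the same root tag, and

$$\ell(\mu)\le\ell(\nu)\iff \nu\le\mu,\qquad\quad \ell(\nu)\to^{\pm}\ell(\mu)\iff \nu\to^{\mp}\mu .$$

On forests:

- $\mu\le\nu$ if each $a\in\mu$ has $a\le b$ for some $b\in\nu$;
- $\nu\to^-\mu$ if each $b\in\nu$ has $b\to^-a$ for some $a\in\mu$;
- $[b_1,\dots,b_r]\to^+[a_1,\dots,a_r]$ if $b_i\to^+a_i$ for all $i$.

An immediate induction gives

$$\nu\to^+\mu\implies\mu\le\nu,\qquad\quad \nu\to^-\mu\implies\nu\le\mu. \tag{1}$$

### Boards

*Board* means *mixed board* in the sense of [1, 2]. Its moves form a forest order, with negative roots, alternating polarities and a hereditary conflict relation. A *configuration* is a finite, down-closed, conflict-free set. Roots count as siblings, as they are in $A\multimap o$.

Each move has a label, from a forest of labels, and an index. A label is either *linear*, with sole index $*$, or admits every index in $\mathbb N$. We use these axioms.

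- **(B1)** The children of a move correspond bijectively to the pairs of a child of its label and an admissible index. The same holds for roots.
- **(B2)** Minimal conflict occurs only between siblings of equal index, and between those it depends only on the labels.
- **(B3)** The symmetries are the label-preserving order-isomorphisms between configurations.

By (B3), a coloured configuration of $A$ up to symmetry is a forest in the above sense, called a *forest of $A$*. By (B1) it is *proper*: no two siblings carry the same linear label.

A board also has a payoff $\kappa\in\{-1,0,1\}$ on its forests, independent of colours, with $\kappa[\,]\ge0$. The forests of payoff $0$ are its *positions*. Ordered by $\le$, they form a preorder $\mathfrak S(A)$. Section 5 checks that this is the preorder of [1].

A board is *regular* if, for all its forests $\mu,\nu$ with $\kappa\mu=0$,

$$\nu\to^+\mu\implies\kappa\nu\le0,\qquad\quad \nu\to^-\mu\implies\kappa\nu\ge0 .$$

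A board is *strict* if its roots are linear and pairwise in conflict, and $\kappa[\,]=1$. The boards $1$ and $\top$ have no moves and have payoffs $0$ and $1$. The strict board $o$ has a single move, of payoff $0$. For strict $S,T$, the connectives act as follows, with the labels of the two components kept disjoint.

| Board | Forests | Payoff |
|---|---|---|
| $A\otimes B$ | $\alpha+\beta$, with $\alpha$ of $A$ and $\beta$ of $B$ | $\kappa\alpha\otimes\kappa\beta$ |
| $S\,\&\,T$ | those of $S$ and those of $T$ | inherited |
| $!S$ | $[a_1,\dots,a_r]$, with each $[a_i]$ of $S$ | $\bigotimes_i\kappa[a_i]$ |
| $A\multimap S$ (strict) | $[\,]$, and $[\ell(\alpha+\mu)]$ with $\alpha$ of $A$ and $[\ell(\mu)]$ of $S$ | $(-\kappa\alpha)\mathbin{\wp}\kappa[\ell(\mu)]$ if nonempty |

The operations $\otimes$ and $\wp$ (par) on payoffs are monotone, have unit $0$, and vanish only at $(0,0)$.

### Strategies

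A strategy $\sigma:A\vdash B$ is an event structure with symmetry, with a display map $\partial$ to $A^\perp\parallel B$, where $A^\perp$ is $A$ with polarities reversed. The map $\partial$ sends each configuration injectively onto a configuration, and sends symmetries to symmetries. Our strategies are the deterministic sequential innocent ones. We use the following properties.

- **(S1)** The events form a forest order with negative roots and alternating polarities. A negative event has at most one child. The *justifier* $j(s)$ is the ancestor of $s$ displayed to the parent of $\partial s$, or the symbol $\bullet$ if $\partial s$ is a root. A negative non-root event is justified by its parent.
- **(S2)** A negative move enabled at $\partial x$ lifts to a unique event enabled at $x$. Likewise, an extension of a symmetry $\partial\theta$ by a pair of negative moves lifts to an extension of $\theta$.
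- **(S3)** Symmetries are order-isomorphisms, and extend to any configuration containing their domain.
- **(S4)** No positive event is in minimal conflict. This is determinism in the usual sense [11].

A configuration is *$+$-covered* if its maximal events are positive. It is then partitioned into *links*, each made of a negative event and its child. An *experiment* is a $+$-covered configuration $x$ with a colouring constant on links. It displays to forests $x_A$ of $A$ and $x_B$ of $B$. Strategies are winning, which amounts to:

- **(S5)** $\kappa x_A\le\kappa x_B$ for every experiment $x$.

Strategies up to positive isomorphism form a relative Seely category [2], whose operations are described as follows.

- **(F1)** [2, Proposition 6.2.1 and the construction of composition.] The $+$-covered configurations of $\tau\odot\sigma:A\vdash C$ correspond to the pairs of $+$-covered configurations of $\sigma$ and $\tau$ that display the same moves in $B$ and whose causal orders, glued along $B$, have acyclic union. The composite is the part in $A$ and $C$, with the order induced by that union.
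- **(F2)** [2, Proposition 7.4.4 and Lemma 10.4.8.] Let $x,x'$ be $+$-covered configurations of $\sigma,\tau$, and let $\theta$ be a symmetry between their displays in $B$. Then there are symmetries $\varphi:x\cong y$ and $\varphi':x'\cong y'$ with $(y,y')$ as in (F1) and $\varphi'_B\circ\theta=\varphi_B$.
- **(F3)** [2, §6.4 and Chapter 8.] A $+$-covered configuration of copycat consists of two copies of a configuration, with links joining the two copies of each move. The structural maps are copycats. A $+$-covered configuration of $\sigma\otimes\tau$ is one of $\sigma$ beside one of $\tau$. For the pairing $\langle\sigma,\tau\rangle$ it is one of $\sigma$ or of $\tau$, for the currying $\Lambda\sigma$ it is one of $\sigma$, and for the promotion $\sigma^\dagger$ it is a finite family of those of $\sigma$. Links are inherited and displays are the evident ones.

Here the *structural maps* are the identities, associators, unitors, symmetries, projections, evaluations, derelictions and Seely isomorphisms.

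### The theorem

The category $\mathbf{ScottL}$ has preorders as objects. Its morphisms are the relations $r$ with $r={\downarrow}r$, composed as relations, where

$${\downarrow}r=\{(\alpha,\beta): \alpha'\le\alpha\text{ and }\beta\le\beta'\text{ for some }(\alpha',\beta')\in r\}.$$

Its connectives $\otimes,\&,\multimap,!$ are $X\times Y$, $X+Y$, $X^{\rm op}\times Y$ and finite multisets, the last ordered as forests are. Tensor, pairing and currying of morphisms are as in $\mathbf{Rel}$. Its structural maps are the down-closures of those of $\mathbf{Rel}$. Promotion is

$$r^\ddagger=\{(\mu,\nu):(\mu,b)\in r\text{ for all }b\in\nu\}.$$

A *relative Seely functor* is a functor with comparison isomorphisms for $\otimes,1,\&,\top,\multimap,!$, modulo which it preserves tensor, pairing, currying, promotion and the structural maps.

For $\sigma:A\vdash B$, put

$$\mathfrak R(\sigma)=\{(x_A,x_B): x\text{ an experiment of }\sigma,\ \kappa x_A=\kappa x_B=0\},\qquad \mathfrak S(\sigma)={\downarrow}\mathfrak R(\sigma).$$

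Positive isomorphisms preserve links and preserve displays up to symmetry, so they leave these sets unchanged.

**Theorem.** For every set $\mathcal C$, $\mathfrak S$ is a relative Seely functor from regular boards and deterministic sequential innocent strategies to $\mathbf{ScottL}$. It sends $o$ to the discrete preorder $\mathcal C$.

**Corollary.** Interpret the base type by $\mathcal C$. For every simply-typed term $\Gamma\vdash M:A$, modulo the comparison isomorphisms,

$$[\![M]\!]_{\mathbf{ScottL}}=\mathfrak S([\![M]\!]_{\rm games})={\downarrow}[\![M]\!]_{\mathbf{Rel}} .$$

## 3. Synchronisation

This section uses neither payoffs nor (F1)–(F3). All trees in it are proper, and $U,V,W$ denote sets of proper trees.

### Realizers

Define $U\Vdash a$ by induction on the tree $a$, writing $V\Vdash\mu$ when $V\Vdash b$ for all $b\in\mu$:

$$\boxed{\;U\Vdash\ell(\mu)\iff\text{for every }V\Vdash\mu\text{ there is }\ell(\nu)\in U\text{ with }\nu\subseteq V.\;}$$

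Clearly $U\Vdash a$ persists when $U$ grows. Put $N(a)=\{b: b\to^-a\}$ and $N(\mu)=\bigcup_{a\in\mu}N(a)$. Thus $\nu\subseteq N(\mu)$ means $\nu\to^-\mu$.

**Lemma 1.**

1. If $U\Vdash a$ and $a'\le a$, then $U\Vdash a'$.
2. If $U\Vdash a$, then $b\to^+a$ for some $b\in U$.
3. $N(a)\Vdash a$.

*Proof.* Write $a=\ell(\mu)$ with $\mu=[a_1,\dots,a_r]$. We use induction on heights, proving parts 2 and 3 together.

1. Here $a'=\ell(\mu')$ with $\mu\le\mu'$. By induction, every $V\Vdash\mu'$ satisfies $V\Vdash\mu$, and the claim follows.
2. By part 3, $N(\mu)\Vdash\mu$. So $U$ contains some $\ell(\nu)$ with $\nu\to^-\mu$, that is, with $\ell(\nu)\to^+a$.
3. Let $V\Vdash\mu$. By part 2, choose $b_i\in V$ with $b_i\to^+a_i$. The tree $\ell([b_1,\dots,b_r])$ is proper, since $b_i$ has the root tag of $a_i$, and it lies in $N(a)$. ∎

### Cones

Fix a strategy $\sigma:A\vdash B$. Write $[s]_\sigma$ for the set consisting of $s$ and its ancestors.

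A *cone* at a negative event $n$ is a set $c\ni n$ of events $\ge n$, coloured constantly on links, such that $[n]_\sigma\cup c$ is a $+$-covered configuration. It consists of $n$, the child $p$ of $n$, and cones at finitely many children of $p$.

Each $s\in c$ has a proper tree $t_c(s)$, formed from the tag of $s$ and the trees of the events of $c$ that $s$ justifies. Put $t(c)=t_c(n)$. The *uses* of $c$ are the pairs $(j(s),t_c(s))$ for the positive $s\in c$ with $j(s)\notin c$. One may think of $c$ as a term, of $t(c)$ as its type, and of its uses as typed occurrences of free variables.

An experiment $x$ is a union of cones $c_i$ at roots of $\sigma$. Then $x_B$ is the multiset of the $t(c_i)$, and the uses of the $c_i$ are the pairs $(\bullet,a)$ with $a\in x_A$.

The next lemma says that Opponent may repeat any non-linear move.

**Lemma 2 (grafting).** Let $h=\emptyset$, or let $h=[p]_\sigma$ with $p$ positive. Let $n_1,\dots,n_m$ be roots of $\sigma$, respectively children of $p$, which lie in a common configuration and need not be distinct. Let $d_i$ be a cone at $n_i$, and suppose that $[t(d_1),\dots,t(d_m)]$ is proper.

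Then there are cones $d'_i$ at *distinct* roots, respectively children of $p$, such that $d'_i$ has the same tree and uses as $d_i$, and $h\cup\bigcup_i d'_i$ is a configuration.

*Proof.* We first note that events $s,s'$ in minimal conflict are siblings with conflicting moves. By (S4) they are negative. Both are enabled at the set $x$ of their strict ancestors, so $\partial s\ne\partial s'$ by (S2). If these moves were compatible, $\partial s'$ would lift to an event enabled at $x\cup\{s\}$. By (S1) that event is already enabled at $x$, so it is $s'$, a contradiction. Hence the moves are in minimal conflict, and $s,s'$ are siblings by (B2) and (S1).

Now let $e_i=\partial n_i$ if its label is linear. Otherwise let $e_i$ be $\partial n_i$ with its index changed to $i$. By properness, (B1) and (B2), the moves $e_i$ are distinct and pairwise compatible.

By (B3) and (S2), the identity on $h$ extends to a symmetry sending $n_i$ to an event $n'_i$ with $\partial n'_i=e_i$. By (S3) it extends further to a symmetry $h\cup d_i\cong h\cup d'_i$, along which we transport the colours. This symmetry fixes $h$ and preserves links, tags and justifiers. So $d'_i$ is a cone with the same tree and uses as $d_i$.

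The union is down-closed. Two siblings in it either lie in one configuration $h\cup d'_i$, or are two of the $n'_i$, whose moves are compatible. So it contains no minimal conflict. ∎

### Every cone is realized

An *environment* $\rho$ assigns a set of trees to each event and to $\bullet$. For a negative event $n$, put

$$U_\sigma(n,\rho)=\{t(d): d\text{ is a cone at }n,\text{ and }a\in\rho(v)\text{ for every use }(v,a)\text{ of }d\}.$$

**Lemma 3.** Let $c$ be a cone at $n$. If $\rho(v)\Vdash a$ for every use $(v,a)$ of $c$, then $U_\sigma(n,\rho)\Vdash t(c)$.

*Proof.* We use induction on $c$, for all $\rho$. Let $c$ consist of $n$, its child $p$, and cones $c_1,\dots,c_r$ at children $n_1,\dots,n_r$ of $p$. Write

$$t(c)=\ell(\mu),\qquad t_c(p)=k([t(c_1),\dots,t(c_r)]).$$

Let $\Delta(c)$ consist of the pair $(j(p),t_c(p))$ and the uses of the $c_i$. Its pairs of the form $(n,a)$ list the members $a$ of $\mu$, and its other pairs are the uses of $c$.

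Take any $V\Vdash\mu$ and put $\rho'=\rho[n\mapsto V]$. Then $\rho'(v)\Vdash a$ for every $(v,a)\in\Delta(c)$. By induction,

$$W:=\bigcup_i U_\sigma(n_i,\rho')\ \Vdash\ [t(c_1),\dots,t(c_r)].$$

Since $\rho'(j(p))\Vdash t_c(p)$, there is a proper tree $k([b_1,\dots,b_m])\in\rho'(j(p))$ with every $b_i\in W$.

Choose cones witnessing $b_i\in W$ and graft them onto $p$ by Lemma 2. Together with $n$ and $p$, coloured as in $c$, they form a cone $d$ at $n$ with $t_d(p)=k([b_1,\dots,b_m])$. By construction, $a\in\rho'(v)$ for every $(v,a)\in\Delta(d)$.

For the pairs with $v\ne n$, this says that $t(d)\in U_\sigma(n,\rho)$. For those with $v=n$, it says that $t(d)=\ell(\nu)$ with $\nu\subseteq V$. This is what the definition of $\Vdash$ requires. ∎

**Proposition 4 (synchronisation).** Let $x$ and $x'$ be experiments of $\sigma:A\vdash B$ and $\tau:B\vdash C$ with $x'_B\le x_B$. Then there are experiments $y$ of $\sigma$ and $y'$ of $\tau$ with

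$$y_A\to^-x_A,\qquad y_B=y'_B,\qquad y'_C\to^+x'_C .$$

*Proof.* At a root only $\rho(\bullet)$ matters, so we write that set in place of $\rho$. Let $W$ be the union of the sets $U_\sigma(n,N(x_A))$ over the roots $n$ of $x$. By Lemma 1(3) and Lemma 3, $W\Vdash x_B$. By Lemma 1(1), $W\Vdash x'_B$.

Let $c$ be the cone of $x'$ at one of its roots $n'$. Lemma 3 gives $U_\tau(n',W)\Vdash t(c)$. By Lemma 1(2), there is a cone $d$ at $n'$ with $t(d)\to^+t(c)$ that uses only trees in $W$. Graft these cones, one for each root of $x'$. This gives an experiment $y'$ with $y'_C\to^+x'_C$ and $y'_B\subseteq W$.

For each member of the proper forest $y'_B$, counted with multiplicity, choose a cone of $\sigma$ witnessing that it lies in $W$. Grafting these gives an experiment $y$ with $y_B=y'_B$ and $y_A\subseteq N(x_A)$. ∎

## 4. Proof of the theorem

### Composition

We first check that exact matching respects colours.

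**Lemma 5.** $\mathfrak R(\tau\odot\sigma)=\mathfrak R(\tau)\circ\mathfrak R(\sigma)$.

*Proof.* Take a pair of configurations as in (F1), and direct each link from its negative to its positive event. Each move in $B$ is the source of one link and the target of one link. By acyclicity, the links partition the glued configuration into paths. Each runs from a negative event $n$ of the composite to a positive event $\pi(n)>n$ of the composite.

Let $n^+$ be the unique child of $n$ in the composite, so that $n^+\le\pi(n)$. Then $n^+\mapsto\pi(n)$ is a permutation of a finite poset that sends each element to one at least as large. It is therefore the identity.

Thus the links of the composite join the ends of the paths. Its experiments are therefore exactly the restrictions of pairs of experiments whose colours agree on $B$.

This gives $\subseteq$, since (S5) forces payoff $0$ on $B$ when the payoffs on $A$ and $C$ are $0$. For $\supseteq$, two experiments with the same forest on $B$ are related there by a colour-preserving symmetry. Apply (F2) and transport the colours along $\varphi$ and $\varphi'$. The resulting colours agree on $B$, and the forests on $A$ and $C$ are unchanged. ∎

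Since $\mathfrak S(\tau)\circ\mathfrak S(\sigma)$ is down-closed, Lemma 5 gives $\mathfrak S(\tau\odot\sigma)\subseteq\mathfrak S(\tau)\circ\mathfrak S(\sigma)$.

Conversely, let $(\alpha,\beta)\in\mathfrak S(\sigma)$ and $(\beta,\gamma)\in\mathfrak S(\tau)$. There are experiments $x,x'$, displaying to positions, with

$$x_A\le\alpha,\qquad x'_B\le\beta\le x_B,\qquad\gamma\le x'_C .$$

Take $y,y'$ from Proposition 4. Regularity and (S5) give

$$0\le\kappa y_A\le\kappa y_B=\kappa y'_B\le\kappa y'_C\le0 .$$

So all these forests are positions, and $(y_A,y'_C)\in\mathfrak R(\tau\odot\sigma)$ by Lemma 5. By (1), $y_A\le x_A\le\alpha$ and $\gamma\le x'_C\le y'_C$. Hence $(\alpha,\gamma)\in\mathfrak S(\tau\odot\sigma)$.

### The remaining structure

Positions of strict boards are single trees. The table in Section 2 therefore gives bijections

$$\mathfrak S(A\otimes B)\cong\mathfrak SA\times\mathfrak SB,\qquad \mathfrak S(S\,\&\,T)\cong\mathfrak SS+\mathfrak ST,$$

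$$\mathfrak S(!S)\cong\ !\,\mathfrak SS,\qquad \mathfrak S(A\multimap S)\cong(\mathfrak SA)^{\rm op}\times\mathfrak SS .$$

They are order-isomorphisms by the definition of $\le$ and the disjointness of labels. For the last one, $\ell(\alpha+\mu)\le\ell(\beta+\nu)$ holds exactly when $\beta\le\alpha$ and $\ell(\mu)\le\ell(\nu)$. Also $\mathfrak S(1)$ is a point, $\mathfrak S(\top)$ is empty and $\mathfrak S(o)=\mathcal C$.

The comparison isomorphisms are the down-closures of these bijections. Composing a down-closed relation with one of them only renames its elements, so we treat them as identities.

By (F3), $\mathfrak R$ sends structural maps, tensors, pairings and curryings to those of $\mathbf{Rel}$. Down-closure sends these in turn to those of $\mathbf{ScottL}$. For structural maps this is their definition, and for the three operations it holds because the orders are componentwise.

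For promotion, put $r=\mathfrak R(\sigma)$. By (F3), $\mathfrak R(\sigma^\dagger)$ is

$$r^\dagger=\{(\mu_1+\dots+\mu_m,[b_1,\dots,b_m]): m\ge0,\ (\mu_i,b_i)\in r\}.$$

We need ${\downarrow}(r^\dagger)=({\downarrow}r)^\ddagger$. The right side is down-closed, and it contains $r^\dagger$ because $\mu_i\le\mu_1+\dots+\mu_m$.

Conversely, let $(\mu,[b_1,\dots,b_m])\in({\downarrow}r)^\ddagger$. Choose $(\mu_i,b'_i)\in r$ with $\mu_i\le\mu$ and $b_i\le b'_i$. Then $\sum_i\mu_i\le\mu$ and $[b_1,\dots,b_m]\le[b'_1,\dots,b'_m]$, so the pair lies in ${\downarrow}(r^\dagger)$. This proves the Theorem. ∎

Both $\mathfrak R$ and $\mathfrak S={\downarrow}\mathfrak R$ send $o$ to $\mathcal C$ and preserve every operation used to interpret terms. The Corollary follows. ∎

## 5. Agreement with the original statement

### The preorder

In [1], a *structural map* between coloured configurations preserves roots, parents and tags. It is *positive* if it restricts to index-preserving bijections between the roots, and between the children of each positive move and those of its image. It is *negative* if it does so for the children of each negative move.

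The preorder $\preceq$ of [1] is generated by $x\preceq z$ for positive maps $z\to x$, and $z\preceq y$ for negative maps $z\to y$. Such maps witness $z\to^+x$ and $z\to^-y$ on forests. So $x\preceq y$ implies $x\le y$ by (1).

Conversely, suppose $x\le y$. Build a forest $z$ of pairs $(e,f)\in x\times y$, choosing partners as the definition of $\le$ provides:

- pair each root of $x$ with a root of $y$;
- under a negative pair $(e,f)$, pair each child of $f$ with a child of $e$;
- under a positive pair $(e,f)$, pair each child of $e$ with a child of $f$.

Give each pair its common tag, with the index of $e$ if it is negative and that of $f$ if it is positive. Every family of siblings in $z$ copies the labels and indices of one in $x$ or $y$. So $z$ is a configuration by (B1) and (B2). Its projection to $x$ is positive and its projection to $y$ is negative, so $x\preceq z\preceq y$.

### The two conditions hold throughout the model

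Determinism (S4) holds for copycat on race-free games, which boards are, and is preserved by composition [11]. Tensor, currying and promotion add no conflicts. Pairing adds minimal conflicts only between negative roots.

The boards $o,1,\top$ are regular by inspection. To see that the connectives preserve regularity, let $\nu\to^\pm\mu$ with $\kappa\mu=0$ in a compound board. If $\nu$ is empty, then $\kappa\nu\ge0$, and for $\to^+$ we have $\nu=\mu$.

Otherwise decompose both forests by the table. Every component of $\mu$ has payoff $0$, and every component of $\nu$ is related by $\to^\pm$ to a component of $\mu$. The one exception is the left side of $\multimap$, where both the sign of the relation and the payoff are reversed. Regularity of the components and monotonicity of $\otimes$ and $\wp$ give the required inequality.

### Neither condition can be dropped

The printed definitions in [1] ask, under the name determinism, only that a negative event have at most one child. They also allow payoffs that are not regular. The proof there uses (S4) when it adds a Player event to a partial solution. It uses regularity when it treats the ends of the solution as positions.

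Both conditions are needed. Take one colour and write $q$ for the one-node tree. Let $\tau:\ !o\vdash o\otimes o$ be contraction, so that $\mathfrak R(\tau)=\{([q,q],(q,q))\}$. Let $\sigma$ be copycat on $!o$, changed in one of two ways:

- put all its positive events in pairwise conflict; or
- in its source board, give payoff $-1$ to the configurations with at least two moves.

Each variant meets the printed definitions and violates just one of our two conditions. In both cases $([q],[q])\in\mathfrak R(\sigma)$ and $[q,q]\le[q]$, so $\mathfrak S(\tau)\circ\mathfrak S(\sigma)$ is nonempty.

However, $\mathfrak S(\tau\odot\sigma)$ is empty. Answering both questions of $o\otimes o$ is inconsistent in the first case, and has source payoff $-1$ in the second.

## Appendix. Ehrhard's equation without games

The curried form of $\Vdash$ proves $[\![M]\!]_{\mathbf{ScottL}}={\downarrow}[\![M]\!]_{\mathbf{Rel}}$ directly. This is independent of the rest of the paper.

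The points of $o$ are the colours. The points of $A\to B$ are the pairs $(\mu,b)$ of a finite multiset of points of $A$ and a point of $B$, ordered as in $\mathbf{ScottL}$. For sets of points of the appropriate types, put

$$U\cdot V=\{b:(\nu,b)\in U\text{ for some }\nu\subseteq V\}.$$

At type $o$, let $U\Vdash a$ mean $a\in U$. Let $U\Vdash(\mu,b)$ mean that $U\cdot V\Vdash b$ for all $V\Vdash\mu$. Three facts follow by induction on types, the base cases being trivial.

1. *$U\Vdash a$ persists when $U$ grows or $a$ decreases.* If $(\mu',b')\le(\mu,b)$, then $b'\le b$, and every $V\Vdash\mu'$ satisfies $V\Vdash\mu$.
2. *$U\Vdash a$ implies $a\in{\downarrow}U$.* From $U\cdot{\downarrow}\mu\Vdash b$ we get $(\nu,b')\in U$ with $\nu\le\mu$ and $b\le b'$.
3. *${\downarrow}a\Vdash a$.* If $V\Vdash\mu$, then $\mu\le\nu$ for some $\nu\subseteq V$, so $({\downarrow}(\mu,b))\cdot V\supseteq{\downarrow}b$.

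For $\rho$ assigning sets of points to variables, let $M\rho$ be the set of $b$ such that some $(\gamma,b)\in[\![M]\!]_{\mathbf{Rel}}$ has $\gamma(x)\subseteq\rho(x)$ for all $x$. The relational semantics gives

$$x\rho=\rho(x),\qquad (MN)\rho=M\rho\cdot N\rho,\qquad (\lambda x.M)\rho\cdot V=M(\rho[x\mapsto V]).$$

We claim that if $(\gamma,b)\in[\![M]\!]_{\mathbf{ScottL}}$ and $\rho(x)\Vdash\gamma(x)$ for all $x$, then $M\rho\Vdash b$. Use induction on $M$.

- For a variable $x$, we have $[b]\le\gamma(x)$, and fact 1 applies.
- For $\lambda x.M$ and $b=(\mu,b')$, apply the induction hypothesis to $\rho[x\mapsto V]$ for each $V\Vdash\mu$.
- For $MN$, there is $\mu$ with $(\gamma,(\mu,b))\in[\![M]\!]_{\mathbf{ScottL}}$ and $(\gamma,a)\in[\![N]\!]_{\mathbf{ScottL}}$ for all $a\in\mu$. So $M\rho\Vdash(\mu,b)$ and $N\rho\Vdash\mu$, whence $(MN)\rho\Vdash b$.

By fact 3 we may take $\rho(x)={\downarrow}\gamma(x)$. Fact 2 then gives $(\gamma,b)\in{\downarrow}[\![M]\!]_{\mathbf{Rel}}$. Conversely, the Scott semantics is down-closed, and it contains the relational semantics by induction on $M$, because $\mu\le\mu+\nu$. ∎
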